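\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ddj{\dot\Delta_j}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cT{\mathcal T}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp decay characterization for $L^p$ solutions to the compressible fluid model of Korteweg type with zero sound speed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

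\begin{abstract}
We study the Navier--Stokes--Korteweg system in $\R^d$, $d\ge2$, near a density $\rho^*$ at which $P-P(\rho^*)$ vanishes to order $k\ge2$. Let $1\le p<(k-1)d$, $(d,k)\ne(2,2)$ and $\frac2{k-1}\le\beta\le\min\{d,\frac{2d}p\}$. We prove that an $L^p$ solution which is small at one time decays like $t^{-\beta/2}$, with the parabolic gain for all derivatives, if and only if the low frequencies of its data lie in the corresponding Besov space. We also characterize the data for which this rate is attained, and describe the asymptotic profile, which can be nonlinear at the left end point. Neither end point of the range of $\beta$ can be improved. The coefficients need not be analytic, and no relation between viscosity and capillarity is assumed.
\end{abstract}

\section{Introduction}
In the diffuse interface description of a liquid and its vapor, the stress contains a capillary part that depends on the gradient of the density. The idea is due to Van der Waals and Korteweg, and the equations were derived by Dunn and Serrin \cite{DS}. For a barotropic fluid in $\R^d$, $d\ge2$, with density $\rho>0$ and velocity $u$, they are
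\begin{equation}\label{NSK}
\left\{\begin{array}{l}
\partial_t\rho+\Div(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla P=\Div\big(2\mu D(u)+\lambda\Div u\,\Id+K\big),
\end{array}\right.
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$ and
$$K=\Big(\rho\kappa\Delta\rho+\tfrac12(\kappa+\rho\kappa')|\nabla\rho|^2\Big)\Id-\kappa\nabla\rho\otimes\nabla\rho .$$
The pressure $P$, the viscosities $\mu,\lambda$ and the capillarity $\kappa$ are smooth functions of $\rho$. We consider the Cauchy problem with $(\rho,u)\to(\rho^*,0)$ at infinity, and normalize $\rho^*=1$. We assume that $\bar\mu=\mu(1)$, $\bar\nu=2\mu(1)+\lambda(1)$ and $\bar\kappa=\kappa(1)$ are positive, and that the sound speed vanishes: $P'(1)=0$.

The linearized system is then parabolic, so the natural model is the decay theory of incompressible flows. There, solutions inherit the decay of the heat flow up to a rate fixed by the nonlinearity (Wiegner \cite{W}), and faster decay requires cancellations (Miyakawa and Schonbek \cite{MS}). Oliver and Titi \cite{OT} derived the decay of all derivatives from Gevrey bounds. The data that produce two-sided bounds were described by Bjorland and Schonbek \cite{BS} and by Brandolese \cite{Br}.

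Song and Xu \cite{SX2} carried the method of \cite{OT} over to \eqref{NSK}. They obtained upper bounds for all derivatives, for a certain range of rates, under a Besov condition on the low frequencies of the data. This leaves three questions. Is the condition necessary? When are the rates attained? What is the true range of rates? We answer them without using analyticity, in two steps:
\begin{itemize}
\item each dyadic block of the nonlinear part of the solution is bounded by an explicit superlinear expression in a frequency envelope of the data, in the sense of Tao \cite{T};
\item the same bound is extended to all derivatives by differentiating the solution at the point $(t,x+h\sqrt t)$ with respect to $h$. This is a form of Angenent's parameter trick \cite{An}; see also Koch and Lamm \cite{KL}.
\end{itemize}
The resulting estimate, Proposition \ref{prop:env}, passes information from the data to the solution and back.

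\subsection{Previous works}
For $P'(1)>0$, small global solutions were constructed by Hattori and Li \cite{HL}, and in critical spaces by Danchin and Desjardins \cite{DD}. Analyticity and decay in the $L^p$ setting are due to Charve, Danchin and Xu \cite{CDX} and to Kawashima, Shibata and Xu \cite{KSX}. Necessary and sufficient conditions for decay were found by Brandolese, Shou, Xu and Zhang \cite{BSXZ} for the compressible Navier--Stokes equations, and by Shou, Xu and Zhang \cite{SXZ} for partially dissipative hyperbolic systems.

For $P'(1)=0$ and $d\ge3$, Chikami and Kobayashi \cite{CK} proved global existence and decay in $L^2$ critical spaces; see \cite{KT,KM} for Sobolev and maximal regularity classes. Song and Xu \cite{SX1,SX2} treated $L^p$ critical spaces, for analytic coefficients and $\bar\nu^2\ge4\bar\kappa$. The closest later work is that of Kobayashi and Nakasato \cite{KN}, who allow all constant $\mu,\lambda,\kappa$ and an analytic pressure by working in Fourier--Besov spaces. For $p\le2$, and data of $L^1$ type whose momentum is a gradient, they obtain the decay of all derivatives and a first order asymptotic formula. In all these works on zero sound speed, the conditions on the data are sufficient conditions.

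\subsection{Reformulation and main results}
Fix an integer $k\ge2$ such that
\begin{equation}\label{flat}
P'(1)=\dots=P^{(k-1)}(1)=0,\qquad\text{and put }\ \pi_k=P^{(k)}(1)/k!.
\end{equation}
One can always take $k=2$. At the critical point of a Van der Waals fluid one can take $k=3$. With $a=\rho-1$ and $m=\rho u$, the pair $W=(a,m)$ solves
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\partial_ta+\Div m=0,\\[1mm]
\partial_tm-\bar\mu\Delta m-(\bar\nu-\bar\mu)\nabla\Div m-\bar\kappa\nabla\Delta a=-\Div N(W),\\[1mm]
W|_{t=0}=W_0=(a_0,m_0),
\end{array}\right.
\end{equation}
where $N$ is the symmetric tensor
\begin{multline}\label{N}
N=\rho u\otimes u+(P(\rho)-P(1))\Id-(K-\bar\kappa\Delta a\,\Id)\\
-\big(2\mu D(u)-2\bar\mu D(m)\big)-\big(\lambda\Div u-\lambda(1)\Div m\big)\Id .
\end{multline}
Put $U=(\nabla a,m)$. Every entry of $N$ is a linear combination of products of the form
\begin{equation}\label{terms}
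a^{k-1}F(a),\qquad F(a)\,\partial U,\qquad UU,\qquad F(a)\,UU,
\end{equation}
where each $U$ stands for a component of $U$, and $F$ is smooth with $F(0)=0$. We write $S(t)$ for the semigroup of the linear part of \eqref{sys}.

Fix $1\le p<\infty$, and let $\ddj$, $\dot S_j$ be the homogeneous Littlewood--Paley operators of \cite{BCD}. We set
$$|f|_j=2^{jd/p}\|\ddj f\|_{L^p},\qquad [W]_j=|a|_j+2^{-j}|m|_j .$$
The critical spaces $B=\dot B^{d/p}_{p,1}$ and $\cB=\dot B^{d/p}_{p,1}\times\dot B^{d/p-1}_{p,1}$ have the norms $\sum_j|f|_j$ and $\sum_j[W]_j$. The low frequencies are measured by
$$\|W\|_\beta=\sup_{j\le0}2^{-j\beta}[W]_j\approx\|(\nabla a,m)\|^\ell_{\dot B^{d/p-\beta-1}_{p,\infty}} .$$
Finally, let
$$\beta_-=\frac2{k-1},\qquad\beta_+=\min\Big\{d,\frac{2d}p\Big\},\qquad\cE(W)=\|W\|_{\cB}+\|W\|_{\beta_-}.$$
Throughout the paper we assume that $\beta_-<\beta_+$, that is,
\begin{equation}\label{range}
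1\le p<(k-1)d\qquad\text{and}\qquad(d,k)\ne(2,2).
\end{equation}

\begin{defn}
A \emph{global strong solution} is a solution of \eqref{sys} such that $W\in C([0,T];\cB)$, $\nabla U\in L^1(0,T;B)$ and $\inf_{[0,T]\times\R^d}\rho>0$ for every $T>0$. Given $\beta>0$, put
$$\cD_{l,r}(W)=\|\Lambda^la\|_{L^r}+\|\Lambda^{l-1}m\|_{L^r},\qquad\gamma(l,r)=\frac12\Big(\beta+l-\frac dr\Big),\qquad\Lambda=\sqrt{-\Delta}.$$
A pair $(l,r)\in\R\times[p,\infty]$ is \emph{admissible} if $\gamma(l,r)>0$. We say that $W$ \emph{decays at order $\beta$} if there is $t_0>0$ such that, for every admissible pair,
\begin{equation}\label{decay}
\cD_{l,r}(W(t))\le C_{l,r}\,t^{-\gamma(l,r)}\qquad\text{for }t\ge t_0 .
\end{equation}
\end{defn}

We need an existence result in this generality. For $k=2$ it is a variant of those in \cite{CK,SX1,KN}.

\begin{thm}\label{thm:exist}
Assume \eqref{flat} and \eqref{range}. There is $\eta>0$, depending only on $d,p,k,P,\mu,\lambda,\kappa$, such that \eqref{sys} has a unique global strong solution whenever $\cE(W_0)\le\eta$. For all $\beta\in[\beta_-,\beta_+]$, $n\ge0$, $j\in\Z$ and $t\ge0$,
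\begin{equation}\label{blocks}
[W(t)]_j\le C_n\big(\|W_0\|_{\cB}+\|W_0\|_\beta\big)\,2^{j\beta}(1+4^jt)^{-n}.
\end{equation}
\end{thm}

Our main result is the following. In it, $\delta_0$ is the Dirac mass at the origin.

\begin{thm}\label{thm:main}
Assume \eqref{flat} and \eqref{range}, and let $\beta_-\le\beta\le\beta_+$. Let $W$ be a global strong solution, with data of any size, such that
\begin{equation}\label{H}
\cE(W(T))\le\eta\quad\text{for some }T\ge0 .
\end{equation}
{\rm(i)} The following assertions are equivalent:
\begin{itemize}
\item[\rm(a)] $\|W_0\|_\beta<\infty$;
\item[\rm(b)] $W$ decays at order $\beta$, and any $t_0>T$ can be used in \eqref{decay};
\item[\rm(c)] $\cD_{l,p}(W(t))=O(t^{-\gamma(l,p)})$ as $t\to\infty$, for one $l>d/p-\beta$.
\end{itemize}
Assume from now on that they hold. If $\beta<d$, put $\widetilde W_0=W_0$. If $\beta=d$, the integral $M=\int_0^\infty\!\int_{\R^d}N\,dx\,dt$ converges absolutely, and we put $\widetilde W_0=W_0-(0,\Div(M\delta_0))$.

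\smallskip\noindent
{\rm(ii)} If $\beta>\beta_-$, then $\cD_{l,r}(W(t)-S(t)\widetilde W_0)=o(t^{-\gamma(l,r)})$ for every admissible pair.

\smallskip\noindent
{\rm(iii)} Let $l>d/p-\beta$. Then $\liminf_{t\to\infty}t^{\gamma(l,p)}\cD_{l,p}(W(t))>0$ if and only if
\begin{equation}\label{nondeg}
\liminf_{j\to-\infty}\ \max_{|i-j|\le n}2^{-i\beta}[\widetilde W_0]_i>0\quad\text{for some }n\ge0 .
\end{equation}
{\rm(iv)} Let $\beta=\beta_-$. Suppose that $[W_0-V_0]_j=o(2^{j\beta})$ as $j\to-\infty$, where the density and momentum components of $V_0$ are homogeneous of degrees $-\beta$ and $-\beta-1$. Then the reduced system, that is, \eqref{sys} with $N$ replaced by $\pi_ka^k\Id$, has a self-similar solution $V$ with data $V_0$, and $\cD_{l,r}(W(t)-V(t))=o(t^{-\gamma(l,r)})$ for every admissible pair.
\end{thm}

The range of $\beta$ cannot be enlarged on either side.

\begin{thm}\label{thm:sharp}
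Assume \eqref{flat} and \eqref{range}.

\smallskip\noindent
{\rm(i)} Let $Z\subset L^p$ be the Banach space of divergence free fields with spectrum in $\{4\le|\xi|\le8\}$. For all $z$ in a residual subset of a small ball of $Z$ centered at $0$, the solution with data $W_0=(0,z)$ satisfies
$$\limsup_{t\to\infty}t^{\beta/2}\|a(t)\|_{L^\infty}=\infty\quad\text{for every }\beta>\beta_+,$$
although $\|W_0\|_\beta=0$ for all $\beta$.

\smallskip\noindent
{\rm(ii)} Let $p\le2$, let $\mu,\lambda,\kappa$ be constant, and let $P\ge P(1)$ near $1$. Suppose that $W_0\neq0$, that $\cE(W_0)$ is small enough, and that $[W_0]_j=o(2^{jd})$ as $j\to-\infty$. Take $\beta=d$. Then for every admissible pair, both $t^{\gamma(l,r)}\|\Lambda^la\|_{L^r}$ and $t^{\gamma(l,r)}\|\Lambda^{l-1}m\|_{L^r}$ have finite positive limits as $t\to\infty$.

\smallskip\noindent
{\rm(iii)} Let $\pi_k\ne0$ and $0<\beta<\beta_-$. Every global strong solution that decays at order $\beta$ satisfies $\|a(t)\|_{L^\infty}=o(t^{-\beta/2})$ as $t\to\infty$, and $\|\ddj a_0\|_{L^\infty}=o(2^{j\beta})$ as $j\to-\infty$. In particular there is no such solution for $W_0=(\epsilon(1+|x|^2)^{-\beta/2},0)$, $\epsilon>0$, although $\|W_0\|_{\cB}+\|W_0\|_\beta\le C\epsilon$.
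\end{thm}

Thus, for $\pi_k\ne0$, the statement ``all data with $\|W_0\|_{\cB}+\|W_0\|_\beta$ small generate a global strong solution that decays at order $\beta$'' is true exactly when $\beta_-\le\beta\le\beta_+$.

\begin{rem}
Theorem 1.2 of \cite{SX2} is the implication (a)$\Rightarrow$(b) for $k=2$, $T=0$ and $\beta=\sigma_1+d/q<d$. It requires $p>1$, analytic coefficients and $\bar\nu^2\ge4\bar\kappa$. It also measures the low frequencies in $L^q$ with $q\le p$, which is a stronger assumption by Bernstein's inequality. None of these restrictions is needed here. The only case of \cite{SX2} outside \eqref{range} is $p=d$. There the range of $\sigma_1$ is a single point, and the decay is already contained in the Gevrey bound of \cite{SX1}. We do not treat that case, nor the case $d=k=2$.

For $k=p=2$ and $\beta=d$, the implication (a)$\Rightarrow$(b) and assertion (ii) are in \cite{KN}, for the coefficients and data described above. Condition \eqref{nondeg} comes from \cite{Br,BSXZ}. The matrix $M$ plays the same role as in \cite{MS}, and (iv) is in the spirit of Planchon \cite{Pl}.
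\end{rem}

\begin{rem}
For $\beta>\beta_-$, decay at order $\beta$ forces $\cE(W(t))\to0$, by \eqref{back} below. Hence an arbitrary global strong solution decays at order $\beta\in(\beta_-,\beta_+]$ if and only if \eqref{H} and (a) both hold. Condition \eqref{H} cannot be dropped. For $d=6$, $p=2$, $\kappa=1$ and $P'(\rho)=2\rho(\rho-1)$, the Aubin--Talenti function $a=-24\epsilon^2(1+\epsilon^2|x|^2)^{-2}$ solves $\Delta a=a^2$. So $W=(a,0)$ is a stationary solution with $\|W\|_{\cB}=O(\epsilon^2)$ and $\|W\|_4<\infty$.
\end{rem}

\begin{rem}
If $(d,k)=(3,2)$ or $(2,3)$, then $\beta_-=d-1$. Assertion (iv) then applies whenever $a_0,m_0\in L^1$, with $V_0=(0,\delta_0\int m_0\,dx)$. If $\pi_k\ne0$ and the total momentum is not zero, the profile $V$ is not the linear one. Indeed, $V=S(t)V_0$ would force its density $b$ to satisfy $\nabla b^k=0$, hence $b=0$, whereas the density of $S(t)V_0$ is not zero.
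\end{rem}

The two end points have different origins. At order $\beta_-$ the pressure has the same size as the linear terms. At order $\beta_+$ the low frequencies created by the interaction of higher ones are as large as those of the data. Section 2 contains the linear, product and composition estimates. The envelope bound and Theorem \ref{thm:exist} are proved in Section 3. Sections 4 and 5 contain the proofs of Theorems \ref{thm:main} and \ref{thm:sharp}.

\section{Preliminary}
We write $f\lesssim g$ for $f\le Cg$. The symbol of $\dot\Delta_0$ is supported in $\{3/4\le|\xi|\le8/3\}$. Put $\bar p=\max\{2,p\}$, so that $\beta_+=2d/\bar p$. Bernstein's inequality gives
\begin{equation}\label{bern}
\|\ddj f\|_{L^r}\lesssim2^{-jd/r}|f|_j\quad(r\ge p),\qquad|f|_j\lesssim2^{j\beta_+}\|f\|_{L^{\bar p/2}} .
\end{equation}
We use the following facts from \cite[Chapter 2]{BCD}. The space $B$ is an algebra embedded in $L^\infty$. If $F$ is smooth and $F(0)=0$, then $\|F(a)\|_B\le C\|a\|_B$, with $C$ depending on $F$ and $\|a\|_{L^\infty}$. Also $\|U\|_B^2\lesssim\|W\|_{\cB}\|\nabla U\|_B$, by the Cauchy--Schwarz inequality. Hence $N(W)\in L^1_{loc}([0,\infty);B)$ for a strong solution, and
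$$W(t)=S(t)W_0+\cT N(W)(t),\qquad\cT Q(t)=\int_0^tS(t-\tau)\big(0,-\Div Q(\tau)\big)\,d\tau .$$
Note that $[(0,\Div Q)]_j\lesssim|Q|_j$.

\begin{lem}\label{lem:lin}
There is $c_0>0$ such that $[S(t)W]_j\lesssim e^{-c_04^jt}[W]_j$ for $t\ge0$. If $4^jt\le1$, then
$$[W]_j\lesssim[S(t)W]_j,\qquad[S(t)W-W]_j\lesssim4^jt\,[W]_j .$$
The density component of $S(t)(0,-\Div Q)$ is $\Gamma(t)*Q=\sum_{i,i'}\Gamma_{ii'}(t)*Q_{ii'}$, where
\begin{equation}\label{Gamma}
\widehat\Gamma(t,\xi)=-g(t|\xi|^2)\frac{\xi\otimes\xi}{|\xi|^2},\qquad g''+\bar\nu g'+\bar\kappa g=0,\quad g(0)=0,\quad g'(0)=1 .
\end{equation}
\end{lem}

\begin{proof}
In the unknowns $(a,\Lambda^{-1}m)$, the symbol of $S(t)$ is $e^{-t|\xi|^2A(\xi/|\xi|)}$ with
$$A(\omega)=\begin{pmatrix}0&\mathrm i\,\omega^\top\\ \mathrm i\,\bar\kappa\omega&\bar\mu\Id+(\bar\nu-\bar\mu)\omega\otimes\omega\end{pmatrix}.$$
The eigenvalues of $A(\omega)$ are $\bar\mu$ and the roots of $z^2-\bar\nu z+\bar\kappa$, and all have positive real part. By scaling we may take $j=0$. On a fixed annulus, every $\xi$-derivative of the symbol is $O(e^{-c_0t})$. For $t\le1$, every derivative of its inverse is $O(1)$, and every derivative of its difference from the identity is $O(t)$. After a cut-off to the annulus, the kernels obey the same bounds in $L^1$, which proves the inequalities. Formula \eqref{Gamma} follows from $\partial_t^2a-\bar\nu\Delta\partial_ta+\bar\kappa\Delta^2a=0$, with $a(0)=0$ and $\partial_ta(0)=\Div\Div Q$.
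\end{proof}

\begin{lem}\label{lem:av}
Let $Q\in L^1(\R_+;L^{\bar p/2})$ and $\overline Q=\int_0^\infty Q\,d\tau$. Then
$$\big[\cT Q(t)-S(t)(0,-\Div\overline Q)\big]_j\lesssim2^{j\beta_+}\int_0^\infty\min\big\{1,(4^j+t^{-1})\tau\big\}\|Q(\tau)\|_{L^{\bar p/2}}\,d\tau .$$
\end{lem}

\begin{proof}
For $\tau\le t$, the operator $S(t-\tau)-S(t)=S(t-\tau)(\Id-S(\tau))$ has norm $O(\min\{1,4^j\tau\})$ on the $j$-th block. For $\tau>t$ we use only the boundedness of $S(t)$. It remains to apply \eqref{bern}.
\end{proof}

A \emph{weight} is a positive sequence $w$ with $2^{-5}w_j\le w_{j+1}\le2^{\beta_+}w_j$ for all $j\in\Z$. We put $\|f\|_w=\sup_j|f|_j/w_j$ and $\sigma_j(f)=\sum_{i\le j}|f|_i$. No constant below depends on the weight.

\begin{lem}\label{lem:prod}
Let $n\ge2$. There is $L=L(n)$ such that, for $f_1,\dots,f_n\in B$,
\begin{equation}\label{prod0}
|f_1\cdots f_n|_j\lesssim\sum2^{(j-i)\beta_+}|f_1|_{i_1}\cdots|f_n|_{i_n}.
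\end{equation}
Here $i\ge i'$ are the two largest entries of $(i_1,\dots,i_n)$. The sum is over the indices with $|i-j|\le L$, together with those with $i>j+L$ and $i'\ge i-L$. Consequently,
\begin{gather}
|f_1\cdots f_n|_j\lesssim\sum_{\ell=1}^n\ \sum_{i\ge j-L}2^{(j-i)\beta_+}|f_\ell|_i\prod_{\ell'\ne\ell}\sigma_i(f_{\ell'}),\label{prod1}\\
\|f_1f_2\|_w\lesssim\|f_1\|_w\|f_2\|_B+\|f_1\|_B\|f_2\|_w.\label{prod2}
\end{gather}
\end{lem}

\begin{proof}
Expand each factor into blocks. The spectrum of $\prod_\ell\dot\Delta_{i_\ell}f_\ell$ lies in a ball of radius $C2^i$. If $i'<i-L$ with $L$ large, it lies in an annulus of size $2^i$. So only the stated indices contribute. If $|i-j|\le L$, we put the highest block in $L^p$ and the others in $L^\infty$. Otherwise we use the second inequality of \eqref{bern}, and put the two highest blocks in $L^{\bar p}$ and the others in $L^\infty$. This produces the factor $2^{j\beta_+}2^{-(i+i')\beta_+/2}\lesssim2^{(j-i)\beta_+}$, and proves \eqref{prod0}.

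Dropping the restriction on $i'$ gives \eqref{prod1}. For \eqref{prod2}, note that $2^{(j-i)\beta_+}w_i\lesssim w_j$ for $i\ge j-L$, and that for given $j$ and $i'$ only boundedly many $i$ occur in \eqref{prod0}.
\end{proof}

The next lemma relates block estimates to decay. We denote by $j(t)$ the largest integer $j$ with $4^jt\le1$.

\begin{lem}\label{lem:sum}
Let $\beta>0$, and let $W(t)$, $t\ge t_0>0$, be pairs such that
\begin{equation}\label{dom}
[W(t)]_j\le C_n2^{j\beta}(1+4^jt)^{-n}\quad\text{for all }j\text{ and }n .
\end{equation}
Then \eqref{decay} holds. Suppose moreover that, along a sequence of times $t\to\infty$, we have $t^{\beta/2}[W(t)]_{j(t)+i}\to0$ for each fixed $i\in\Z$. Then $t^{\gamma(l,r)}\cD_{l,r}(W(t))\to0$ along this sequence, for every admissible pair. Conversely, for any pair $W$,
\begin{equation}\label{lower}
(4^jt)^{\gamma(l,p)}2^{-j\beta}[W]_j\lesssim t^{\gamma(l,p)}\cD_{l,p}(W).
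\end{equation}
\end{lem}

\begin{proof}
Let $\gamma=\gamma(l,r)$. By \eqref{bern}, $t^\gamma\cD_{l,r}(W)\lesssim\sum_j(4^jt)^\gamma2^{-j\beta}[W]_j$. Take $n>\gamma$ and use dominated convergence. Inequality \eqref{lower} is Bernstein's inequality on an annulus.
\end{proof}

By \eqref{lower}, decay at order $\beta$ implies
\begin{equation}\label{back}
[W(t)]_j\le C_s2^{j\beta}(4^jt)^{-s}\qquad\text{for all }s>0,\ j\in\Z,\ t\ge t_0 .
\end{equation}
We may sum this with $s$ small for $j\le j(t)$ and $s$ large for $j>j(t)$. Hence nonnegative integer powers of $\Lambda$ in \eqref{decay} may be replaced by the same powers of $\nabla$.

We end the section with a composition estimate.

\begin{prop}\label{prop:comp}
Let $F\in C^\infty(\R)$ with $F(0)=0$, and let $a\in B$. For every weight $w$ we have $\|F(a)\|_w\le C\|a\|_w$, where $C$ depends only on $d,p,F$ and a bound for $\|a\|_B$.
\end{prop}

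\begin{proof}
Multiplying $w$ by a constant, we may assume that $|a|_i\le w_i$ for all $i$. Fix $j$ and write
$$F(a)=F(\dot S_ja)+F'(0)h+hb,\qquad h=a-\dot S_ja,\quad b=\int_0^1\big(F'(\dot S_ja+sh)-F'(0)\big)\,ds .$$
Let $n>d/p+5$ be an integer. Moser's inequality $\|\nabla^nF(f)\|_{L^p}\le C(\|f\|_{L^\infty})\|\nabla^nf\|_{L^p}$ gives
$$|F(\dot S_ja)|_j\lesssim2^{j(d/p-n)}\|\nabla^n\dot S_ja\|_{L^p}\lesssim\sum_{i<j}2^{(i-j)(n-d/p)}w_i\lesssim w_j .$$
Next, $\|b\|_B\le C$, $|h|_i\lesssim w_i$, and $|h|_i=0$ for $i<j-1$. Apply \eqref{prod0} to $hb$. In every nonzero term, the index of $h$ is within $L+1$ of the largest index $i$. So the factor $2^{(j-i)\beta_+}$ times the block of $h$ is $O(w_j)$. Each block of $b$ occurs boundedly many times. Hence $|hb|_j\lesssim w_j\|b\|_B$.
\end{proof}

\section{Uniform bounds on the frequency envelope}
Given a positive sequence $c=(c_j)_{j\in\Z}$, put
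\begin{equation}\label{sharp}
s_j=\sum_{i\le j}c_i,\qquad\theta_j=s_j+4^{-j}s_j^{k-1},\qquad c_j^\sharp=\sum_{i\ge j}2^{(j-i)\beta_+}\theta_ic_i .
\end{equation}
We call $c$ an \emph{$\varepsilon$-envelope} if $c_j/2\le c_{j+1}\le2^{\beta_+}c_j$ and $c^\sharp_j\le\varepsilon c_j$ for all $j$. In that case $\theta_j\le\varepsilon$, and therefore $\sum_jc_j\le\varepsilon$.

\begin{prop}\label{prop:env}
There is $\varepsilon>0$ with the following property. If $c$ is an $\varepsilon$-envelope and $[W_0]_j\le c_j$ for all $j$, then \eqref{sys} has a unique global strong solution, and
\begin{equation}\label{key}
[W(t)-S(t)W_0]_j\le C_n\,c_j^\sharp\,(1+4^jt)^{-n}\qquad(j\in\Z,\ t\ge0,\ n\ge0).
\end{equation}
The constants $C_n$ do not depend on $c$.
\end{prop}

\begin{proof}
Let $\varepsilon\le1$. All constants in Steps 1--3 are independent of $c$ and $\varepsilon$. For each $t\ge0$, the sequence $w_j(t)=c_j(1+4^jt)^{-2}$ is a weight. Let $X$ be the Banach space of pairs whose blocks are continuous from $[0,\infty)$ to $L^p$, with norm
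$$\|W\|_X=\sup_{j,t}\,[W(t)]_j/w_j(t).$$
Define $X^\sharp$ in the same way with $c^\sharp$ in place of $c$, so that $\|W\|_X\le\varepsilon\|W\|_{X^\sharp}$. For tensors whose blocks are continuous in $t>0$, put
$$\|Q\|_Y=\sup_{j,\,t>0}|Q(t)|_j/y_j(t),\qquad y_j(t)=\sum_{i\ge j}2^{(j-i)\beta_+}4^i\theta_iw_i(t).$$
Since $\|a\|_{L^\infty}\lesssim\varepsilon\|W\|_X$, the solution constructed below will satisfy $|a|\le1/2$. We may therefore assume that the functions $F$ in \eqref{terms} are smooth on $\R$.

\medskip\noindent\underline{\textit{Step 1: Linear analysis}}

For $i\ge j$ we have
\begin{equation}\label{time}
\int_0^te^{-\frac{c_0}24^j(t-\tau)}\,4^i(1+4^i\tau)^{-2}\,d\tau\lesssim(1+4^jt)^{-2},
\end{equation}
where $c_0$ is the constant of Lemma \ref{lem:lin}. Indeed, the integral is at most $1$. Its part over $[0,t/2]$ is at most $e^{-c_04^jt/4}$, and its part over $[t/2,t]$ is at most $C4^{i-j}(4^it)^{-2}\le C(4^jt)^{-2}$.

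Let $e^{y\cdot\nabla}$ denote the translation $f\mapsto f(\cdot+y)$. For $h\in\R^d$ define
$$G_h(t)=e^{\sqrt t\,h\cdot\nabla}S(t)W_0,\qquad\cT_hQ(t)=\int_0^te^{(\sqrt t-\sqrt\tau)h\cdot\nabla}S(t-\tau)\big(0,-\Div Q(\tau)\big)\,d\tau .$$
On the $j$-th block, each derivative in $h$ costs a factor $C2^j\sqrt t$ in $G_h$. In $\cT_h$ it costs $C2^j(\sqrt t-\sqrt\tau)\le C2^j\sqrt{t-\tau}$. Any power of these factors is absorbed by half of the exponential in Lemma \ref{lem:lin}. By \eqref{time} and Taylor's formula, the maps $h\mapsto G_h\in X$ and $h\mapsto\cT_h\in\mathcal L(Y,X^\sharp)$ are smooth, and they are bounded together with each of their derivatives.

\medskip\noindent\underline{\textit{Step 2: Nonlinear estimates}}

We claim that $N:X\to Y$ is smooth, and that it is bounded on bounded sets together with each of its derivatives. Let $X_0$ be the space of density components of elements of $X$. It is an algebra by \eqref{prod2}. By Proposition \ref{prop:comp}, the map $a\mapsto F(a)-F(0)$ is bounded on bounded subsets of $X_0$, for every smooth $F$. Apply the identity
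$$F(a+b)-F(a)-F'(a)b=b^2\int_0^1(1-s)F''(a+sb)\,ds$$
to $F$ and to its derivatives. It shows that this map is smooth on $X_0$, with derivatives bounded on bounded sets.

It remains to bound the products \eqref{terms} as multilinear maps. For arguments of norm at most one, each factor $f$ satisfies $|f|_i\lesssim2^{i\alpha}w_i$ and $\sigma_i(f)\lesssim2^{i\alpha}s_i$. Here $\alpha=0$ for elements of $X_0$, $\alpha=1$ for $U$, and $\alpha=2$ for $\partial U$. By \eqref{prod1}, the $j$-th block of each product is bounded by
$$C\sum_{i\ge j-L}2^{(j-i)\beta_+}w_i\,q_i,$$
where $q_i$ equals $s_i^{k-1}$, $4^is_i$, $4^is_i$ and $4^is_i^2$ for the four types respectively. In each case $q_i\le4^i\theta_i$. Since $q_i$ is nondecreasing, the terms with $i<j$ are controlled by the term $i=j$. So the sum is $O(y_j)$, which proves the claim.

\medskip\noindent\underline{\textit{Step 3: Existence and higher derivatives}}

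Choose $C_1$ such that $\|G_h\|_X\le C_1$ for all $h$. On the ball of radius $2C_1$ in $X$, the map $W\mapsto\cT_hN(W)\in X$ and its differential are $O(\varepsilon)$. For small $\varepsilon$, the equation
$$W^h=G_h+\cT_hN(W^h)$$
therefore has a unique solution in this ball, and it lies in the interior. By the implicit function theorem, $h\mapsto W^h\in X$ is smooth. Its derivatives are bounded, as one sees by differentiating the equation. Hence $h\mapsto W^h-G_h=\cT_hN(W^h)$ is smooth into $X^\sharp$, with bounded derivatives.

Let $W$ be the solution for $h=0$. It is a global strong solution, because $\sum_jc_j\le\varepsilon$ and $\int_0^\infty4^jw_j\,dt=c_j$. Since $N$ commutes with translations, uniqueness in the ball gives $W^h(t)=e^{\sqrt t\,h\cdot\nabla}W(t)$. Differentiating at $h=0$, we find that $t^{|\alpha|/2}\partial_x^\alpha(W-S(t)W_0)$ is bounded in $X^\sharp$ for each multi-index $\alpha$. Bernstein's inequality now gives \eqref{key}.

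\medskip\noindent\underline{\textit{Step 4: Uniqueness}}

Let $W'$ be another strong solution with the same data. Fix a bounded time interval. On it, $H=1+\|\nabla U\|_B+\|\nabla U'\|_B$ is integrable. We write
$$F(a')\partial U'-F(a)\partial U=F(a)\partial(U'-U)+(F(a')-F(a))\partial U'$$
and use that $B$ is an algebra. This yields
$$\|N(W')-N(W)\|_B\le C\varepsilon\|\nabla(U'-U)\|_B+C'H\|W'-W\|_{\cB}+C'H^{1/2}\|U'-U\|_B,$$
where only $C'$ depends on $W'$. By Lemma \ref{lem:lin},
$$\|(W'-W)(t)\|_{\cB}+\int_0^t\|\nabla(U'-U)\|_B\,d\tau\lesssim\int_0^t\|N(W')-N(W)\|_B\,d\tau .$$
Since $\|U'-U\|_B^2\lesssim\|W'-W\|_{\cB}\|\nabla(U'-U)\|_B$ and $\varepsilon$ is small, the inequalities of Young and Gronwall give $W'=W$.
\end{proof}

We now choose the envelope. The point is that the smallness threshold must not depend on $\|W_0\|_\beta$. Put $\bar\beta=(\beta_-+\beta_+)/2$, $\delta=\min\{1,\bar\beta-\beta_-\}$ and
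\begin{equation}\label{cbar}
\bar c_j=\sup_i\,\omega(j-i)[W_0]_i,\qquad\omega(n)=\min\{2^{n\bar\beta},2^{-n}\}.
\end{equation}
We have $\omega(n)\omega(n')\le\omega(n+n')$. Hence
\begin{equation}\label{omega}
\omega(j-i)\,\bar c_i\le\bar c_j,\qquad\text{and also}\qquad\omega(n)\le2^{n\beta}\quad\text{for }0\le\beta\le\bar\beta .
\end{equation}

\begin{lem}\label{lem:env}
Let $0<\epsilon=\cE(W_0)\le1$, $\beta_-\le\beta\le\beta_+$ and $A=\|W_0\|_{\cB}+\|W_0\|_\beta<\infty$. Then $\bar c$ and $c_j=\min\{\bar c_j,A2^{j\beta}\}$ are $C\epsilon$-envelopes that dominate $[W_0]_j$, with $C$ independent of $A$ and $\beta$. If $\beta>\beta_-$, then
$$\sup_j2^{-j\beta'}c_j^\sharp<\infty,\qquad\text{where }\ \beta'=\min\big\{\beta_+,\ \beta+\tfrac12(\beta-\beta_-)\big\}.$$
\end{lem}

\begin{proof}
Both sequences dominate $[W_0]_j$. By \eqref{omega}, $\bar c_j/2\le\bar c_{j+1}\le2^{\bar\beta}\bar c_j$ and $\bar c_j\le\epsilon2^{j\beta_-}$. Also $\sum_j\bar c_j\lesssim\epsilon$. Since $(k-1)\beta_-=2$, we get $\theta_j\lesssim\epsilon$ for $\bar c$, and a fortiori for $c$. Therefore
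$$\bar c_j^\sharp\lesssim\epsilon\,\bar c_j\sum_{i\ge j}2^{(j-i)(\beta_+-\bar\beta)}\lesssim\epsilon\,\bar c_j .$$
If $\beta\le\bar\beta$, then $c=\bar c$ by \eqref{omega}.

Let $\beta>\bar\beta$. The sequence $c$ satisfies the ratio condition, and $c_j^\sharp\le\bar c_j^\sharp\lesssim\epsilon\bar c_j$. It remains to prove $c_j^\sharp\lesssim\epsilon A2^{j\beta}$. Since $A\ge\epsilon$, there is a real $i_0\le0$ with $A2^{i_0\beta}=\epsilon2^{i_0\beta_-}$. For $i\ge i_0$ we have $2^{-i\beta}c_i\le A2^{-\delta(i-i_0)}$ and $\theta_i\lesssim\epsilon$. For $i\le i_0$ we have $2^{-i\beta}c_i\le A$ and $s_i\lesssim\epsilon2^{i\beta_-}2^{\delta(i-i_0)}$, so that $\theta_i\lesssim\epsilon2^{\delta(i-i_0)}$. Hence
$$2^{-j\beta}c_j^\sharp\le\sum_i2^{-i\beta}\theta_ic_i\lesssim\epsilon A\sum_i2^{-\delta|i-i_0|}\lesssim\epsilon A .$$

Finally, let $\beta>\beta_-$. With constants depending on $A$, we have $\theta_i\lesssim\min\{1,2^{i(\beta-\beta_-)}\}$ and $c_i\lesssim\min\{1,2^{i\beta}\}$. So $2^{-j\beta'}c_j^\sharp\le\sum_i2^{-i\beta'}\theta_ic_i<\infty$.
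\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If $W_0=0$, any $\varepsilon$-envelope may be used and $W=0$. Otherwise take $\eta$ so small that Proposition \ref{prop:env} applies to the envelopes of Lemma \ref{lem:env}. Then \eqref{key} and Lemma \ref{lem:lin} give $[W(t)]_j\le C_nc_j(1+4^jt)^{-n}$, which implies \eqref{blocks}.
\end{proof}

The same argument shows that, if $\cE(W_0)\le\eta$,
\begin{equation}\label{err1}
[W(t)]_j\lesssim\bar c_j(1+4^jt)^{-2},\qquad[W(t)-S(t)W_0]_j\le C\eta\,\bar c_j,
\end{equation}
with constants independent of $W_0$ and $\eta$. If moreover $\beta_-<\beta\le\beta_+$ and $\|W_0\|_\beta<\infty$, then
\begin{equation}\label{err2}
\sup_{j,t}\,2^{-j\beta'}[W(t)-S(t)W_0]_j<\infty .
\end{equation}
We shall decrease $\eta$ finitely many times in Section 4. The next lemma covers the time interval on which the solution may be large.

\begin{lem}\label{lem:finite}
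Let $W$ be a global strong solution, $T\ge0$ and $0<\beta\le\beta_+$. If $\|W(t_1)\|_\beta<\infty$ for one $t_1\in[0,T]$, then $\sup_{[0,T]}\|W\|_\beta<\infty$. In that case:
\begin{itemize}
\item if $\beta<\beta_+$, then $[W(T)-W_0]_j=o(2^{j\beta})$ as $j\to-\infty$;
\item if $\beta=\beta_+$, then $N\in L^1(0,T;L^{\bar p/2})$.
\end{itemize}
\end{lem}

\begin{proof}
Here constants may depend on $W$ and $T$. Put $H=1+\|\nabla U\|_B\in L^1(0,T)$, so that $\|U\|_B\lesssim H^{1/2}$. For $\varepsilon>0$ consider the weight $w_j=\varepsilon+2^{j\beta}$ and the finite quantity $y(t)=\sup_j[W(t)]_j/w_j$. Since $w_j\ge1$ for $j\ge0$, we have $\|U\|_w\lesssim y+H^{1/2}$ and $\|\nabla U\|_w\lesssim y+H$. So \eqref{prod2} and Proposition \ref{prop:comp} give $\|N\|_w\lesssim H(1+y)$. By \eqref{sys},
\begin{equation}\label{dt}
[\partial_tW]_j\lesssim4^j[W]_j+|N|_j .
\end{equation}
We use this for $j\le0$, and $[W]_j\lesssim1$ for $j>0$. We obtain $y(t)\lesssim1+|\int_{t_1}^tH(1+y)\,d\tau|$, uniformly in $\varepsilon$. Apply Gronwall's lemma and let $\varepsilon\to0$. This gives the first assertion, together with $|N|_j\lesssim H2^{j\beta}$.

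For almost every $t$, each factor $f$ in \eqref{terms} now satisfies $\sigma_i(f)\le C(t)\min\{1,2^{i\beta}\}$. If $\beta<\beta_+$, then \eqref{prod1} yields
$$2^{-j\beta}|N(t)|_j\le C(t)\sum_{i\ge j-L}2^{(j-i)(\beta_+-\beta)}\min\{1,2^{i\beta}\}\longrightarrow0\qquad(j\to-\infty).$$
We conclude by \eqref{dt} and dominated convergence.

If $\beta=\beta_+$, then \eqref{bern} bounds the $L^{\bar p}$ norms of $a$, $U$ and $\nabla U$ by $C$, $CH^{1/2}$ and $CH$ respectively. The pointwise inequality
\begin{equation}\label{pointwise}
|N|\lesssim|a|^k+|a||\nabla U|+|U|^2
\end{equation}
then gives $\|N\|_{L^{\bar p/2}}\lesssim H$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}
Write $W_T=W(T)$. By uniqueness, $W(T+\cdot)$ is the solution of Theorem \ref{thm:exist} with data $W_T$. In this section $\bar c$ denotes the sequence \eqref{cbar} built from $W_T$.

\medskip\noindent\underline{\textit{Proof of (i)}}

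By Lemma \ref{lem:finite}, (a) is equivalent to $\|W_T\|_\beta<\infty$. In that case \eqref{blocks} gives \eqref{dom} for any $t_0>T$. So (a) implies (b), and (b) clearly implies (c).

Assume (c). By \eqref{lower}, $[W(T+4^{-j})]_j=O(2^{j\beta})$ as $j\to-\infty$. Lemma \ref{lem:lin} then gives
\begin{equation}\label{conv}
[W_T]_j\le C'2^{j\beta}+C\big[W(T+4^{-j})-S(4^{-j})W_T\big]_j\qquad(j\le0),
\end{equation}
where only $C'$ depends on the solution. Let $\beta_1=\min\{\beta,\bar\beta\}$. By \eqref{err1}, and trivially for $j>0$,
$$[W_T]_j\le C'2^{j\beta_1}+C\eta\,\bar c_j\qquad(j\in\Z).$$
Insert this into \eqref{cbar} and use \eqref{omega}. We get $\bar c_j\le C'2^{j\beta_1}+C\eta\bar c_j$. Since $\bar c_j$ is finite, it follows for small $\eta$ that $\|W_T\|_{\beta_1}<\infty$.

If $\beta_1<\beta$, then $\beta_1>\beta_-$ and we iterate. By \eqref{err2} and \eqref{conv}, $\|W_T\|_{\beta_n}<\infty$ implies $\|W_T\|_{\beta_{n+1}}<\infty$, where $\beta_{n+1}=\min\{\beta,\beta_n+\frac12(\beta_n-\beta_-)\}$. This sequence reaches $\beta$ in finitely many steps, which proves (a).

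\medskip\noindent\underline{\textit{Proof of (ii)}}

Let $E(t)=W(t)-S(t)\widetilde W_0$. We shall prove that
\begin{equation}\label{small}
2^{-j\beta}[E(t)]_j\to0\qquad\text{as }j\to-\infty\text{ and }t\to\infty .
\end{equation}
This suffices by Lemma \ref{lem:sum}. Indeed $E$ satisfies \eqref{dom}, because $[(0,\Div(M\delta_0))]_j\lesssim2^{jd}|M|$.

If $\beta<\beta_+$, write
$$E(t)=\big(W(t)-S(t-T)W_T\big)+S(t-T)(W_T-W_0)+S(t-T)(W_0-S(T)W_0).$$
The blocks of the three terms are $o(2^{j\beta})$, uniformly in $t\ge T$. This follows from \eqref{err2}, Lemma \ref{lem:finite} and Lemma \ref{lem:lin} respectively.

Let $\beta=\beta_+$. For large $t$, (b) gives $\|a\|_{L^\infty}\lesssim t^{-\beta/2}$ and
$$\|a\|_{L^{\bar p}}+t^{1/2}\|U\|_{L^{\bar p}}+t\|\nabla U\|_{L^{\bar p}}\lesssim t^{-\beta/4}.$$
By \eqref{pointwise}, $\|N\|_{L^{\bar p/2}}\lesssim t^{-\beta_+/\beta_-}+t^{-1-\beta_+/2}$. Together with Lemma \ref{lem:finite}, this shows that $N\in L^1(\R_+;L^{\bar p/2})$. In particular $M$ is well defined if $\beta=d$, that is, if $p\le2$. Put $\overline N=\int_0^\infty N\,dt$. Lemma \ref{lem:av} and dominated convergence give \eqref{small} with $W_0-(0,\Div\overline N)$ in place of $\widetilde W_0$.

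If $p\le2$, then $\overline N\in L^1$ has integral $M$. Hence $\|\ddj(\overline N-M\delta_0)\|_{L^1}\to0$, and so $|\overline N-M\delta_0|_j=o(2^{jd})$. If $p>2$, then $\beta<d$ and $|\overline N|_j=o(2^{j\beta})$. Indeed, this is true for functions in $L^1\cap L^{p/2}$, and it extends to $L^{p/2}$ by density and \eqref{bern}. In both cases \eqref{small} follows.

\medskip\noindent\underline{\textit{Proof of (iii)}}

Put $e_i=2^{-i\beta}[\widetilde W_0]_i$ if $\beta>\beta_-$, and $e_i=2^{-i\beta}[W_T]_i$ if $\beta=\beta_-$. This sequence is bounded. By Lemma \ref{lem:finite}, condition \eqref{nondeg} means in both cases that $\liminf_{j\to-\infty}\max_{|i-j|\le n}e_i>0$ for some $n$. For $\beta=\beta_-$ we shall use that
\begin{equation}\label{slow}
2^{-j\beta}\bar c_j=\sup_i\,\omega_*(j-i)\,e_i,\qquad\omega_*(n)=2^{-n\beta}\omega(n)\le2^{-\delta|n|}.
\end{equation}

Suppose that \eqref{nondeg} fails. Then there are $j_n\to-\infty$ such that $e_{j_n+i}\to0$ for each fixed $i$. Let $t_n=4^{-j_n}$. We have $t_n^{\beta/2}[W(t_n)]_{j_n+i}\to0$ for each $i$. For $\beta>\beta_-$ this follows from \eqref{small} and Lemma \ref{lem:lin}. For $\beta=\beta_-$ it follows from \eqref{err1} and \eqref{slow}. By Lemma \ref{lem:sum}, the lower limit in (iii) is zero.

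Suppose that \eqref{nondeg} holds. Then there are $e_*>0$ and a set $J$ of negative integers, unbounded below and with bounded gaps, such that $e_i\ge e_*$ on $J$. For large $t$ choose $i\in J$ with $0\le j(t)-i\le C$. By \eqref{lower}, it is enough to show that $[W(t)]_i\gtrsim2^{i\beta}$. If $\beta>\beta_-$, this follows from Lemma \ref{lem:lin} and \eqref{small}.

If $\beta=\beta_-$, the nonlinear error has the same order as the solution, and $e_*$ may be much smaller than $\eta^2$. We therefore modify $J$ first. Let $j\in J$. The supremum in \eqref{slow} is at least $e_*$. So it is attained at some $i$ at bounded distance from $j$, and $e_i\ge e_*$. By \eqref{omega},
$$\omega(j-i)\bar c_i\le\bar c_j=\omega(j-i)[W_T]_i,$$
whence $\bar c_i=[W_T]_i$. The set of these $i$ is again unbounded below with bounded gaps, and we use it in place of $J$. For $i$ in this set and $4^it\le1$, Lemma \ref{lem:lin} and \eqref{err1} give
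$$[W(t)]_i\ge(C^{-1}-C\eta)[W_T]_i\gtrsim e_*2^{i\beta},$$
provided that $\eta$ is small.

\medskip\noindent\underline{\textit{Proof of (iv)}}

By Lemma \ref{lem:finite}, $[W_T-V_0]_j=o(2^{j\beta})$. By homogeneity $2^{-j\beta}[V_0]_j$ is constant, so it is at most $\eta$. Take $c_j=\eta2^{j\beta}$ and $w_j(t)=c_j(1+4^jt)^{-2}$. The sequence $c$ is not summable, but $w(t)$ is summable for $t>0$.

For the reduced system, Steps 1--3 of the proof of Proposition \ref{prop:env} use only the $k$-linear estimate. That estimate involves $4^{-j}s_j^{k-1}=C\eta^{k-1}$ in place of $\theta_j$, and with this change $c_j^\sharp=C\eta^{k-1}c_j$. So for small $\eta$ we obtain a solution $V=(b,v)$ of the reduced system with data $V_0$. It satisfies $\|V\|_X\le2C_1$ and \eqref{dom}. For $R>0$, the pair $(R^\beta b,R^{\beta+1}v)(R^2t,Rx)$ solves the same integral equation. Its norm in $X$ is bounded independently of $R$ and $\eta$. For small $\eta$, the contraction estimate on this larger ball shows that it equals $V$. Thus $V$ is self-similar.

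Now put $e_j=\sup_{t\ge0}[W(T+t)-V(t)]_j/w_j(t)$ and $\tilde e_j=\sup_{i\le j}e_i$. These sequences are bounded, by \eqref{err1} and $\bar c_j\le c_j$. With $a$ and $N$ evaluated at time $T+\cdot$, we have
$$W(T+\cdot)-V=S(\cdot)(W_T-V_0)+\cT\big(N-\pi_ka^k\Id\big)+\pi_k\cT\big((a^k-b^k)\Id\big).$$
The first term contributes $o(1)$ to $e_j$ as $j\to-\infty$.

The tensor $N-\pi_ka^k\Id$ consists of the products \eqref{terms}, with $a^kF(a)$ in place of the first one. Let $\bar s_i$ be the partial sums of $\bar c$. They are bounded, tend to $0$ as $i\to-\infty$, and satisfy $4^{-i}\bar s_i^k\lesssim\bar s_i$. By Steps 1--2 for the envelope $\bar c$, the second term contributes at most
$$C\sum_{i\ge j}2^{(j-i)(\beta_+-\beta)}\bar s_i=o(1).$$
For the third term we factor out $a-b$, and use \eqref{prod1} and \eqref{time} with $|a-b|_i\le\tilde e_iw_i$ and $\sigma_i(a-b)\lesssim\tilde e_ic_i$. Altogether,
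$$e_j\le o(1)+C\eta^{k-1}\sum_{i\ge j}2^{(j-i)(\beta_+-\beta)}\tilde e_i .$$
As $j\to-\infty$, this gives $\limsup e_j\le C\eta^{k-1}\limsup e_j$. Hence $e_j\to0$ for small $\eta$.

Finally, by self-similarity,
$$2^{-j\beta}[V(t)-V(t-T)]_j=[V(4^jt)-V(4^jt-4^jT)]_0 .$$
By continuity in time, this tends to $0$ when $t\to\infty$ with $j-j(t)$ fixed. Lemma \ref{lem:sum}, applied to $W-V$, completes the proof. \qed

\section{The proof of Theorem \ref{thm:sharp}}
\noindent\underline{\textit{Proof of (i)}}

Let $c_j=\epsilon\min\{2^{j\beta_+},2^{-j}\}$. Then $\theta_j\lesssim\epsilon\min\{1,2^{j(\beta_+-\beta_-)}\}$, so $c$ is a $C\epsilon$-envelope. Fix $\epsilon$ so that Proposition \ref{prop:env} applies. For $z$ near $0$ in $Z$ we have $[(0,z)]_j\le c_j$. By the implicit function theorem, the solution $W[z]\in X$ depends smoothly on $z$, with bounded derivatives.

For $\zeta\in Z$ we have $S(t)(0,\zeta)=(0,v)$ with $v=e^{\bar\mu t\Delta}\zeta$, and $N(0,v)=v\otimes v$. Since $N$ vanishes to second order at $0$, the second differential of $W[\cdot]$ at $0$ in the direction $\zeta$ is $2\cT(v\otimes v)$. Hence, if $z$ and $z\pm\zeta$ have norm at most $\varrho$, with $\varrho$ small,
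\begin{equation}\label{second}
\big\|W[z+\zeta]+W[z-\zeta]-2W[z]-2\cT(v\otimes v)\big\|_X\le C\varrho\|\zeta\|_{L^p}^2 .
\end{equation}

We claim that there are $\zeta_j\in Z$ with $\|\zeta_j\|_{L^p}\le1$ and with the following property. If $v_j=e^{\bar\mu t\Delta}\zeta_j$, and $b_j$ is the density component of $\cT(v_j\otimes v_j)(4^{-j})$, then
\begin{equation}\label{claim}
c_*:=\liminf_{j\to-\infty}2^{-j\beta_+}\|\ddj b_j\|_{L^\infty}>0 .
\end{equation}
Put $R=2^{-j}$ and $Q_j=\int_0^\infty v_j\otimes v_j\,dt$. The norms $\|v_j(t)\|_{L^{\bar p}}$ decay exponentially, uniformly in $j$. So Lemma \ref{lem:av} allows us to replace $b_j$ by $\Gamma(R^2)*Q_j$ in \eqref{claim}. By scaling,
$$R^{\beta_+}\big(\ddj\Gamma(R^2)*Q_j\big)(Rx)=\big(\dot\Delta_0\Gamma(1)*R^{\beta_+}Q_j(R\,\cdot)\big)(x).$$
It therefore suffices to arrange that $R^{\beta_+}Q_j(R\,\cdot)\to Q$ in $\mathcal S'$, with $\dot\Delta_0\Gamma(1)*Q\neq0$.

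If $p\le2$, take for $\zeta_j$ a fixed element of $Z$ of norm one. Then $Q=M_0\delta_0$, where $M_0$ is symmetric with positive trace.

If $p>2$, choose $\chi$ such that $\widehat\chi\in C_c^\infty$ is even, nonnegative, and positive on $\{|\xi|\le2\}$. Set
$$\zeta_j=R^{-d/p}\,(-\partial_2,\partial_1,0,\dots,0)\big(\chi(x/R)\sin6x_1\big).$$
For large $R$ this field lies in $Z$. Its norm is at most one once $\chi$ is multiplied by a small constant. With $\mathbf e_2$ the second basis vector,
$$v_j=6R^{-d/p}e^{-36\bar\mu t}\chi(x/R)\cos(6x_1)\,\mathbf e_2+O(R^{-1}e^{-ct})\quad\text{in }L^p .$$
Indeed, the difference has spectrum in the annulus, and it solves a heat equation with data $O(R^{-1})$ and source $O(R^{-1}e^{-36\bar\mu t})$. The map $f\mapsto R^{\beta_+}f(R\,\cdot)$ is an isometry of $L^{p/2}$. Hence $Q=(4\bar\mu)^{-1}\chi^2\,\mathbf e_2\otimes\mathbf e_2$, and $\widehat{\chi^2}>0$ on $\{|\xi|<4\}$.

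In both cases $\dot\Delta_0\Gamma(1)*Q\ne0$ by \eqref{Gamma}, because the zeros of $g$ are isolated. This proves \eqref{claim}.

For $\beta>\beta_+$ and $n\ge1$, consider the closed set
$$A_{\beta,n}=\big\{z\in Z:\ \|z\|_{L^p}\le\varrho,\ \ \|a[z](t)\|_{L^\infty}\le nt^{-\beta/2}\text{ for all }t\ge1\big\}.$$
Suppose that it has an interior point $z$. Then it contains $z\pm s\zeta_j$ for some $s>0$ and all $j$. Evaluating \eqref{second} at $t=4^{-j}$, we get
$$2s^2\|\ddj b_j\|_{L^\infty}\le Cn2^{j\beta}+C\varrho s^22^{j\beta_+},$$
and so $2c_*\le C\varrho$. Fix $\varrho$ so small that this is false. Then every $A_{\beta,n}$ is nowhere dense. The complement of their union, over rational $\beta>\beta_+$ and integer $n$, is the required residual set. It is dense in the ball by Baire's theorem.

\medskip\noindent\underline{\textit{Proof of (ii)}}

Apply Theorem \ref{thm:main}(ii) with $\beta=d$. By Lemma \ref{lem:sum} and the assumption on $W_0$, the term $S(t)W_0$ is negligible. So $W$ is asymptotic to the self-similar pair $S(t)(0,-\Div(M\delta_0))$. If $\tr M\ne0$, its density component is not zero, by \eqref{Gamma}. This density is not stationary, so by the continuity equation the momentum component is not zero either. It thus remains to show that $\tr M>0$.

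For constant coefficients, \eqref{N} gives
$$\tr N=\rho|u|^2+d\big(P(\rho)-P(1)\big)-d\kappa\,a\Delta a-\Big(\frac d2-1\Big)\kappa|\nabla a|^2+(2\mu+d\lambda)\Div\frac{am}{1+a}.$$
By \eqref{blocks}, the functions $a$, $U$ and $\nabla U$ are in $L^2$ for $t>0$. We may therefore integrate by parts:
$$\tr M=\int_0^\infty\!\!\int_{\R^d}\Big(\rho|u|^2+d\big(P(\rho)-P(1)\big)+\Big(1+\frac d2\Big)\kappa|\nabla a|^2\Big)\,dx\,dt .$$
Since $\|a\|_{L^\infty}\lesssim\cE(W_0)$, all three terms are nonnegative. The integral is positive because $W\not\equiv0$.

\medskip\noindent\underline{\textit{Proof of (iii)}}

Suppose that $R_n^\beta|a(R_n^2,x_n)|\ge c>0$ for some $R_n\to\infty$ and $x_n\in\R^d$. On $[1,2]\times\R^d$ define
$$(a_n,m_n)(t,x)=(R_n^\beta a,\,R_n^{\beta+1}m)(R_n^2t,\,x_n+R_nx).$$
By \eqref{decay} and the remark after \eqref{back}, these functions and all their space derivatives are bounded uniformly in $n$. Also $a_n(t)$ is bounded in $L^r$, for any finite $r>\max\{p,d/\beta\}$. Since $\partial_ta_n=-\Div m_n$, a subsequence of $a_n$ converges locally uniformly. Its limit $a_\infty$ satisfies $a_\infty(t)\in L^r$ and $|a_\infty(1,0)|\ge c$.

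The momentum equation becomes
$$\partial_tm_n-\bar\mu\Delta m_n-(\bar\nu-\bar\mu)\nabla\Div m_n-\bar\kappa\nabla\Delta a_n=-\Div N_n,$$
where, by \eqref{N} and \eqref{terms},
$$N_n=R_n^{2-(k-1)\beta}\big(\pi_ka_n^k+O(R_n^{-\beta})\big)\Id+O(R_n^{-\beta})\quad\text{in }L^\infty .$$
The left side of the equation is bounded in the sense of distributions, and $2-(k-1)\beta>0$. Dividing by $R_n^{2-(k-1)\beta}$ and passing to the limit, we get $\nabla a_\infty^k=0$. Since $a_\infty(t)\in L^r$, this forces $a_\infty=0$, a contradiction. Hence $\|a(t)\|_{L^\infty}=o(t^{-\beta/2})$.

Next, the continuity equation and \eqref{back} with $s=1/2$ give
$$\|\ddj(a(t)-a_0)\|_{L^\infty}\lesssim4^j\int_0^t[W]_j\,d\tau\lesssim4^j+2^{j\beta}(4^jt)^{1/2}.$$
Take $t=\vartheta4^{-j}$ with $\vartheta>0$ fixed. Since $\beta<2$, we obtain
$$\limsup_{j\to-\infty}2^{-j\beta}\|\ddj a_0\|_{L^\infty}\lesssim\vartheta^{1/2},$$
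and we let $\vartheta\to0$.

Finally, let $a_0=\epsilon(1+|x|^2)^{-\beta/2}$, and note that $\beta<d$. For $j\le0$ put
$$f_j=2^{-j\beta}a_0(2^{-j}\cdot)=\epsilon(4^j+|x|^2)^{-\beta/2}.$$
These functions are $O(\epsilon)$ in $L^1(|x|\le2)$, and their derivatives of order $d$ are $O(\epsilon)$ in $L^1(|x|\ge1)$. Hence $2^{-j\beta}|a_0|_j=|f_j|_0\lesssim\epsilon$. All derivatives of $a_0$ of order at least $d$ are $O(\epsilon)$ in $L^p$, so that $\|a_0\|_B\lesssim\epsilon$ as well. On the other hand, $f_j\to\epsilon|x|^{-\beta}$ in $\mathcal S'$, and $\dot\Delta_0|x|^{-\beta}\ne0$. So $\|\ddj a_0\|_{L^\infty}$ is not $o(2^{j\beta})$. This completes the proof. \qed

\end{document}
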